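\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
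\newcommand{\bV}{{\textstyle\bigwedge}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\coker}{coker}

\title[On the uniqueness of 2-Verma modules]{On the uniqueness of 2-Verma modules for quantum Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover a parabolic 2-Verma module for a symmetrizable quantum Kac--Moody algebra from its highest weight category, provided the center of that category is bounded below. The canonical functor from modules over the extended KLR algebras is fully faithful if and only if the floating dots act faithfully on a single strand. This holds over any commutative ring and without projectivity assumptions, and it extends a result of Naisse and Vaz for $\slt$. When the highest weight is generic and its category consists of vector spaces, uniqueness follows from the KLR action and the commutator relations alone.
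\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Naisse and Vaz~\cite{NV1,NV2} categorified the Verma modules for quantum $\slt$ with the help of superalgebras $A_n$, which extend the nilHecke algebras by odd generators called floating dots. In their work the functor $\E$ is adjoint to $\F$ on one side only, and the commutator relation becomes a non-split exact sequence
\[
0\to \F\E\to \E\F\to \bigoplus(\text{shifts of }\id)\to 0 .
\]
They called such a structure a 2-Verma module and gave a uniqueness result~\cite[Propositions~4.3 and~4.4]{NV2}: in characteristic zero, a projective object $M$ of highest weight generates a copy of the category of modules over the algebras $A_n\otimes\END(M)$. The argument compares graded dimensions, and it needs these algebras to act faithfully on $\F^nM$ for every $n$.

The construction was extended to the parabolic Verma modules of all symmetrizable Kac--Moody algebras in~\cite{NV3}, and to tensor products in~\cite{LNV}. We know of no later uniqueness result. For integrable modules, uniqueness is due to Chuang--Rouquier~\cite{CR} and Rouquier~\cite{R}.

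\smallskip

Here we prove uniqueness for every symmetrizable Kac--Moody algebra and every standard parabolic subalgebra, over any commutative ring. To an abelian 2-Verma module $\cM$ with highest weight category $\cC$ we attach a standard one $\cS(\cC)$, made of modules in $\cC$ over deformations of the algebras of~\cite{NV3}, and a functor $\Phi\colon\cS(\cC)\to\cM$. Assume, as in~\cite{NV2}, that the center of $\cC$ is bounded below. Theorem~\ref{thm:main} says that \emph{$\Phi$ is fully faithful if and only if the floating dots act faithfully on one strand}. The category $\cC$ need not have projective objects or finite-dimensional morphism spaces. As consequences we get a classification (Corollary~\ref{cor:class}) and Jordan--H\"older series (Corollary~\ref{cor:JH}).

\smallskip

The commutator relation can be imposed in two ways. One can require, following Rouquier, that the map $\F\E\to\E\F$ be the one induced by the crossing. One can also ask only that some exact sequence exist, as in~\cite{NV2}. We treat the first version for all parabolic subalgebras. We treat the second for the Borel subalgebra, in any rank, when the odd central elements of $\cC$ are nilpotent; this is automatic if $2$ is invertible.

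\smallskip

Next, we ask whether the floating dots have to be part of the axioms. For a generic highest weight, with $\cC$ the category of graded vector spaces, they do not. Theorem~\ref{thm:free} constructs them from the commutator relation and shows that they are faithful, so in this case uniqueness needs no further hypothesis. For a general $\cC$ this is false, and neither faithfulness nor boundedness can be removed from Theorem~\ref{thm:main} (see \S\ref{ssec:examples}).

\smallskip

The pair of adjoint functors and the filtration that we use are modelled on~\cite[\S5]{CR} and~\cite[\S5]{R}. In the integrable case, the passage from unspecified isomorphisms to canonical ones is studied in~\cite{CR,CL,Cautis}. Two elementary lemmas replace the dimension count of~\cite{NV2}. The first proves injectivity, and rests on the fact that a dot cannot commute with a nilHecke crossing on a nonzero module. The second turns injectivity into bijectivity.

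\begin{rem}
The definition in~\cite{NV2} asks for a faithful action on the \emph{functor} $\F^n$. This does not imply faithfulness on a given object, and \cite[Proposition~4.3]{NV2} fails without an additional hypothesis (Example~\ref{ex:sum}). Theorem~\ref{thm:main} identifies the missing condition.
\end{rem}

\begin{rem}
We do not treat unspecified exact sequences for parabolic subalgebras other than the Borel, nor the dg-2-representations of~\cite{NV3}.
\end{rem}

\section{The superalgebras $R_\nu$}

\subsection{Reminders on graded categories}\label{ssec:graded}

Fix a commutative ring $\Bbbk$ and a group $\Gamma=\bZ\times\bZ^r$. We identify $\bZ$ with the first factor, the $q$-degree, and write $q^a$ for the shift by $a$. \emph{Graded} means graded by $\Gamma$ and by parity, and signs follow the Koszul rule. We also fix a homomorphism $\Gamma\to\bZ$ extending the identity of $\bZ$, called the \emph{total degree}. The words \emph{negative} and \emph{bounded below} refer to it. A space which is cone bounded in the sense of~\cite{NV2} is bounded below for a suitable total degree.

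A \emph{graded abelian category} $\cA$ is enriched in graded $\Bbbk$-modules, has all shifts, and its even morphisms of degree zero form an abelian category. Functors and natural transformations are graded. The \emph{center} $Z(\cA)$ is the supercommutative ring of natural endomorphisms of $\id$. An element of an object means a morphism into it from a test object.

Call a free graded $\Bbbk$-module $V$ \emph{admissible} if it has finite rank in each degree, and its degrees lie in finitely many translates of $\bN$. We always assume that the coproducts $X\otimes V$ exist for admissible $V$, that their projections onto the summands are jointly monic, and that our functors preserve them. In particular $-\otimes V$ is exact. These assumptions hold for categories of graded modules, and for the locally additive, cone complete categories of~\cite{NV2}.

We write $X[\xi]=X\otimes\Bbbk[\xi]$. By division with remainder, a monic polynomial in $\xi$ with coefficients in $\END(X)$ acts on $X[\xi]$ as a split monomorphism. If $Z(\cA)$ is bounded below, a homogeneous natural transformation $\id\to\id\otimes V$ has finitely many nonzero components, so it is an element of $Z(\cA)\otimes V$.

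\begin{lem}\label{lem:count}
Let $D\subset Z(\cA)$ be a graded subring which is bounded below, and let $\xi$ be even of positive $q$-degree. Let $V$ be either $\Bbbk[\xi]v$, or $\Bbbk[\xi]v\oplus\Bbbk[\xi]v'$ with $v,v'$ of opposite parities. In the second case suppose that the odd elements of $D$ are nilpotent. Let $g$ be an even natural endomorphism of $\id\otimes V$ of degree zero, with matrix entries in $D$. If $g$ is a monomorphism on every object, then it is invertible.
\end{lem}

\begin{proof}
The ideal $J\subset D$ generated by the elements of negative degree is nilpotent. Write $g=g_-+g_0+g_+$ according to the sign of the total degree of the entries. All these matrices have finite columns. The matrix $g_0$ is block diagonal, with blocks of size at most two whose off-diagonal entries are odd. Hence a block is invertible if its diagonal entries are.

Suppose that all diagonal entries are invertible. Then $g_0+g_+$ is invertible, because $g_+$ lowers the total degree of the basis vectors. The matrix $(g_0+g_+)^{-1}g_-$ is nilpotent, because $J$ is. Thus $g$ is invertible.

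Otherwise, choose a basis vector $w$ of minimal total degree whose diagonal entry $u$ is not invertible. Then $u$ kills a nonzero object $N$, namely its kernel or cokernel on some object. The ideal generated by $J$ and the odd entries of the block of $w$ is nilpotent. Replace $N$ by the image of a longest product of homogeneous elements of this ideal that does not vanish on $N$. Now the ideal kills $N$. Let $V'\subset V$ be spanned by the basis vectors of smaller total degree than $w$. Then $g$ restricts to an automorphism of $N\otimes V'$ and maps $N\otimes w$ into $N\otimes V'$. So $g$ is not a monomorphism on $N$.
\end{proof}

\subsection{Generators, relations and bases}

Fix a finite set $I$ with a Cartan datum $(i,j)\mapsto i\cdot j$, where $i\cdot i=2d_i$, and let $\g$ be the associated Kac--Moody algebra. For $\nu\in\bZ[I]$ let $|\nu|$ be the sum of its coefficients, and let $\Seq(\nu)$ be the set of sequences in $I$ with sum $\nu$.

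Let $H_\nu$ be the KLR algebra~\cite{KL1,KL2,R} on $n=|\nu|$ strands. It is generated by idempotents $e(\bi)$ for $\bi\in\Seq(\nu)$, dots $x_1,\dots,x_n$ and crossings $\tau_1,\dots,\tau_{n-1}$. A dot on a strand labeled $i$ has degree $2d_i$, and a crossing of strands labeled $i,j$ has degree $-i\cdot j$. The braid relations hold up to polynomials in the dots, and
\[
\tau_k^2e(\bi)=Q_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi),\qquad
\bigl(\tau_kf-s_k(f)\tau_k\bigr)e(\bi)=\delta_{i_k,i_{k+1}}\partial_k(f)e(\bi)
\]
for polynomials $f$, where $\partial_k(f)=(f-s_k(f))/(x_k-x_{k+1})$. Here $Q_{ii}=0$, and for $i\ne j$ the polynomial $Q_{ij}$ is monic in each variable up to a unit of $\Bbbk$.

Fix elements $\kappa_i\in\Gamma$ for $i\in I$. They record twice the highest weight.

\begin{defn}
For $\nu\neq0$, the superalgebra $R_\nu$ is generated by $H_\nu$ and an odd \emph{floating dot} $\omega$, with $\omega e(\bi)$ of degree $\kappa_{i_1}$. The element $\omega$ commutes with the idempotents, with the dots and with $\tau_k$ for $k\ge2$, and
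\begin{equation}\label{eq:omega}
\omega^2=0,\qquad \tau_1\omega\tau_1\omega+\omega\tau_1\omega\tau_1=0 .
\end{equation}
We put $R_0=\Bbbk$, and $R_\nu=0$ for $\nu\notin\bN[I]$.
\end{defn}

This is the $\mathfrak b$-KLR algebra of~\cite{NV3}, presented with tight floating dots. For $\slt$ and $\kappa=(2m,2)$ it is the superalgebra $A_n(m)$ of~\cite{NV2}. The next two propositions are variants of results in~\cite[\S\S3--5]{NV3}. We prove them in the form that we need.

Let $\fB_n$ be the Coxeter group of type $B_n$, with generators $s_0,\dots,s_{n-1}$, and put $\tau_0=\omega$. For each $w\in\fB_n$ choose a reduced word, and let $\tau_w$ be the corresponding product.

\begin{prop}\label{prop:basis}
The elements $x_1^{p_1}\cdots x_n^{p_n}\tau_we(\bi)$ form a basis of $R_\nu$. A word containing at most $l$ letters $\tau_k$, $k\ge0$, is a combination of those with $\ell(w)\le l$.
\end{prop}

\begin{proof}
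Modulo words with fewer letters $\tau_k$, we can move dots to the left, apply the braid relations of $\fB_n$ up to sign, and discard words containing some $\tau_k^2$. This proves the spanning assertions.

For independence, invert all $x_k-x_l$ and $Q_{ij}(x_k,x_l)$, with $k\ne l$ and $i\ne j$, in $\bigoplus_\bi\Bbbk[x_1,\dots,x_n]e(\bi)$, and call the result $P$. The polynomial representation~\cite{KL2,R} gives a homomorphism $H_\nu\to P\rtimes\fS_n$ with $\tau_k\mapsto a_ks_k+b_k$, where $a_k\in P$ is invertible and $s_k(b_k)=-b_k$. Extend it to
\[
R_\nu\to\bigl(P\otimes\bV(\psi_1,\dots,\psi_n)\bigr)\rtimes\fS_n,\qquad\omega\mapsto\psi_1 ,
\]
where $\fS_n$ permutes the $\psi_k$. This is well defined: $\omega\tau_1\omega$ goes to $a_1\psi_1\psi_2s_1$, so the second expression in~\eqref{eq:omega} goes to $a_1(b_1+s_1(b_1))\psi_1\psi_2s_1=0$.

The target has a $P$-basis $m_w$ indexed by $\fB_n=(\bZ/2\bZ)^n\rtimes\fS_n$, consisting of products of an exterior monomial and a permutation. A reduced word changes each sign at most once. Hence $\tau_w$ goes to a unit multiple of $m_w$, plus terms indexed by shorter elements.
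\end{proof}

Write $e_i$ for the sum of the idempotents $e(\bi)$ such that $\bi$ ends with $i$. Adding a strand embeds $R_\nu$ in $e_iR_{\nu+i}e_i$. With $n=|\nu|$, put $\theta=\tau_n\cdots\tau_1\omega\tau_1\cdots\tau_ne_i$. It has degree $\kappa_i-2\,i\cdot\nu$. Consider the bimodule maps
\[
\sigma\colon q^{-i\cdot j}R_\nu e_j\otimes_{R_{\nu-j}}e_iR_{\nu-j+i}\to e_iR_{\nu+i}e_j,\qquad a\otimes b\mapsto a\tau_nb .
\]

\begin{prop}\label{prop:ses}
Let $u$ run over the initial subwords of $t=s_n\cdots s_1s_0s_1\cdots s_n$.
\begin{enumerate}
\item The left $R_\nu[x_{n+1}]$-module $e_iR_{\nu+i}$ is free on the elements $e_i\tau_u$.
\item For $i\ne j$ the map $\sigma$ is bijective.
\item For $i=j$ there is an exact sequence of $R_\nu$-bimodules
\[
0\to\bigl(q^{-2d_i}R_\nu e_i\otimes_{R_{\nu-i}}e_iR_\nu\bigr)\oplus R_\nu[\xi]\xrightarrow{\ \rho\ }e_iR_{\nu+i}e_i\to R_\nu[\xi]\theta\to0,
\]
where $\rho$ is $\sigma$ on the first summand and $\xi\mapsto x_{n+1}$ on the second. The last term is free over $R_\nu[\xi]$ on the class of $\theta$, which supercommutes with $R_\nu$. Left and right multiplication by $x_{n+1}$ both act on it as $\xi$.
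\end{enumerate}
\end{prop}

\begin{proof}
The words $u$ are the minimal representatives of $\fB_n\backslash\fB_{n+1}$, so (1) follows from Proposition~\ref{prop:basis}. The representatives other than $1$ and $t$ are the $s_nu'$, with $u'$ a minimal representative of $\fB_{n-1}\backslash\fB_n$. Moreover
\[
\sigma(a\otimes x_n^p\tau_{u'})\equiv ax_{n+1}^p\tau_n\tau_{u'}\pmod{R_\nu[x_{n+1}]},
\]
with equality if $i\ne j$. For $i\ne j$ the representatives $1$ and $t$ do not contribute, which gives (2). For $i=j$ we see that $\rho$ is an isomorphism onto the part of $e_iR_{\nu+i}e_i$ with $u\neq t$. This part contains every word in $e_iR_{\nu+i}e_i$ with fewer than $2n+1$ letters $\tau_k$. The commutators of $\theta$ with the dots and with $\tau_1,\dots,\tau_{n-1}$ are combinations of such words. Finally $\theta\omega=-\omega\theta$ by~\eqref{eq:omega}.
\end{proof}

\subsection{Differentials and cyclotomic quotients}

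Fix a partition $I=I_f\sqcup I_r$, that is, a standard parabolic subalgebra of $\g$. The Borel subalgebra corresponds to $I_f=\emptyset$. For $i\in I_f$ we suppose $\kappa_i=2d_iN_i$ with $N_i\in\bN$, and we put
\[
c_i(x)=x^{N_i}+z_{i,1}x^{N_i-1}+\dots+z_{i,N_i},
\]
where $z_{i,k}$ is an even variable of degree $2d_ik$. Let $K$ be the polynomial ring over $\Bbbk$ in all the $z_{i,k}$. From now on we extend the scalars of $R_\nu$ to $K$.

Give $\omega e(\bi)$ homological degree $1$ if $i_1\in I_f$, and $0$ otherwise. Following~\cite{NV2,NV3,AEHL}, define an odd derivation $d$ which vanishes on $H_\nu$ and satisfies
\[
d(\omega e(\bi))=\begin{cases}c_{i_1}(x_1)e(\bi)&\text{if }i_1\in I_f,\\0&\text{if }i_1\in I_r.\end{cases}
\]
With $c=d\omega$, the only relation that needs checking is $[\tau_1c\tau_1,\omega]+[c,\tau_1\omega\tau_1]=0$. If $i_1\ne i_2$, both commutators vanish on $e(\bi)$. If $i_1=i_2$, they are $\partial_1(c)[\tau_1,\omega]$ and its negative.

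Let $S_\nu$ be the homology of $(R_\nu,d)$ in degree zero. It is the quotient of $R_\nu$ by the elements $\omega e(\bi)$ and $c_{i_1}(x_1)e(\bi)$ with $i_1\in I_f$. Setting the $z_{i,k}$ to zero gives the cyclotomic $\mathfrak p$-KLR algebra of~\cite{NV3}.

\section{Categorical $\g$-action}

\subsection{Categorical commutators}

A \emph{KLR action} consists of the following data:
\begin{itemize}
\item graded abelian categories $\cM_\nu$ for $\nu\in\bZ[I]$, with $\cM_\nu=0$ when $|\nu|<0$;
\item functors $\F_i\colon\cM_\nu\to\cM_{\nu+i}$ with exact right adjoints $\E_i$;
\item natural transformations $x\colon\F_i\to\F_i$ and $\tau\colon\F_j\F_i\to\F_i\F_j$, of the degrees above, which satisfy the KLR relations.
\end{itemize}
We write $\F_\bi=\F_{i_n}\cdots\F_{i_1}$, with $x_k$ acting on $\F_{i_k}$, and $\E_\bi$ for its right adjoint. An object has \emph{highest weight} if all the $\E_i$ kill it.

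Let $\sigma\colon q^{-i\cdot j}\F_i\E_j\to\E_j\F_i$ be adjoint to the composite of $\tau\colon\F_j\F_i\E_j\to\F_i\F_j\E_j$ with the counit. Let
\[
\rho\colon q^{-2d_i}\F_i\E_i\oplus\id[\xi]\to\E_i\F_i
\]
be $\sigma$ on the first summand, and adjoint to $x^p$ on the summand $\xi^p$. Here $\xi$ has degree $2d_i$. Let $W_{i,\nu}$ be the free $\Bbbk[\xi]$-module on one generator of degree $\kappa_i-2\,i\cdot\nu$, which is odd for $i\in I_r$ and even for $i\in I_f$.

\begin{defn}\label{def:action}
A KLR action is a \emph{categorical action} if on each $\cM_\nu$:
\begin{enumerate}
\item for $i\ne j$, the map $\sigma$ is invertible;
\item for $i\in I_r$, the map $\rho$ is a monomorphism and $\coker\rho\cong\id\otimes W_{i,\nu}$;
\item for $i\in I_f$, the map $\rho$ is an epimorphism and $\ker\rho\cong\id\otimes W_{i,\nu}$.
\end{enumerate}
When $I_f=\emptyset$, a KLR action is a \emph{weak action} if on each $\cM_\nu$ there exist natural exact sequences
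\begin{equation}\label{eq:weak}
0\to q^{-i\cdot j}\F_i\E_j\to\E_j\F_i\to\id\otimes V\to0,
\end{equation}
where $V=\Bbbk[\xi]\oplus W_{i,\nu}$ if $i=j$, and $V=0$ otherwise.
\end{defn}

\begin{rem}
No compatibility with $x$ or $\tau$ is required of the isomorphisms in (2) and (3), or of the maps in~\eqref{eq:weak}. For $\slt$, the sequence~\eqref{eq:weak} is the one in~\cite[Definition~4.1]{NV2}, up to the normalization of $\E$. There $\kappa=(2m,2)$ for a generic highest weight and $\kappa=(2m,0)$ for an integral one. Condition (3) follows from the isomorphisms that Rouquier imposes in~\cite{R}.
\end{rem}

\subsection{The standard action}

Let $\cC$ be a $K$-linear graded abelian category. Let $\cS_\nu=\cS_\nu(\cC)$ be the category of right $S_\nu$-modules in $\cC$, and put $\cS(\cC)=\bigoplus_\nu\cS_\nu$. Define
\[
\F_iY=Y\otimes_{S_\nu}e_iS_{\nu+i},\qquad \E_iY=Ye_i .
\]
Left multiplication by dots and crossings gives a KLR action, for which $\sigma(y\otimes b)=y\otimes\tau_nb$. Two dots act on $\E_i\F_iY$: the left multiplication $x$, which is a module endomorphism of $\F_iY$, and the right multiplication, which we denote by $x_{n+1}$.

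\begin{thm}\label{thm:standard}
The functors $\F_i$ are exact, and $\cS(\cC)$ is a categorical action. For $i\in I_r$ and $Y\in\cS_\nu$, the cokernel of $\rho$ is $Y[\xi]\theta$, on which both $x$ and $x_{n+1}$ act as $\xi$.
\end{thm}

For $\Bbbk$-modules and $z_{i,k}=0$, results of this kind are due to Naisse--Vaz~\cite{NV3}, and to Kang--Kashiwara~\cite{KK} when $I_r=\emptyset$. We use their two-term complexes, together with the following lemma.

\begin{lem}\label{lem:key}
Let $n=|\nu|\ge1$. Let $Y$ be an $H_\nu$-module and $L$ an $H_{\nu+i}$-module in $\cC$. Suppose that $L=Le_i$ and that $x_{n+1}$ acts on $L$ by a module endomorphism. Then every $H_\nu$-linear map $L\to Y[\xi]$ which intertwines $x_{n+1}$ with $\xi$ is zero.
\end{lem}

\begin{proof}
Let $L_h\subset L$ be the summand given by the sequences ending with $(h,i)$. On $L_i$ the crossing $\tau_n$ commutes with $x_{n+1}$, so that
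\[
1=x_n\tau_n-\tau_nx_{n+1}=(x_n-x_{n+1})\tau_n .
\]
Multiplying by $\tau_n$ gives $\tau_n=0$, hence $L_i=0$. For $h\ne i$ the crossing $\tau_n$ sends $L_h$ to $Le_h=0$. Thus $Q_{hi}(x_n,x_{n+1})$ kills $L_h$. But $Q_{hi}(x_n,\xi)$ is monic in $\xi$ up to a unit, so it is a monomorphism on $Y[\xi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
View $Y\in\cS_\nu$ as a dg $R_\nu$-module concentrated in homological degree zero, and put $\widetilde\F_iY=Y\otimes_{R_\nu}e_iR_{\nu+i}$. By Proposition~\ref{prop:ses}(1), $\widetilde\F_i$ is an exact functor to complexes concentrated in degrees $0$ and $1$. Its homology in degree zero is $\F_i$. By the same proposition, $\sigma$ identifies $\widetilde\F_i\E_jY$ with $\E_j\widetilde\F_iY$ up to a shift for $j\ne i$, and there is an exact sequence of complexes
\begin{equation}\label{eq:complexes}
0\to q^{-2d_i}\widetilde\F_i\E_iY\oplus Y[\xi]\to\E_i\widetilde\F_iY\to Y[\xi]\theta\to0 .
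\end{equation}
If $i\in I_r$, everything lies in homological degree zero and we are done.

Let $i\in I_f$, so that $\theta$ has homological degree $1$. We prove by induction on $n$ that the homology $L$ of $\widetilde\F_iY$ in degree $1$ vanishes. For $n=0$ the differential is multiplication by the monic polynomial $c_i$. For $n\ge1$ the induction hypothesis gives $Le_j=0$ for $j\ne i$, and shows that $L$ embeds in $Y[\xi]\theta$ through~\eqref{eq:complexes}. Hence $x_{n+1}$ acts on $L$ as the module endomorphism $x$, and $L=0$ by Lemma~\ref{lem:key}. So $\F_i$ is exact. The long exact sequence of~\eqref{eq:complexes} gives condition (3), since its connecting map is odd.
\end{proof}

\begin{cor}\label{cor:center}
The $K$-module $S_\nu$ is a direct summand of $K\otimes U$ for some admissible $U$. If $Z(\cC)$ is bounded below, then so is $Z(\cS_\nu)$.
\end{cor}

\begin{proof}
Apply the theorem to the category of all graded $K$-modules. The functors $\F_\bi$ are exact, so $S_\nu$ is flat over $K$. Each homogeneous component of $\bar S=S_\nu\otimes_K\Bbbk$ is flat and finitely presented over $\Bbbk$, hence projective. Flatness and the graded Nakayama lemma give $S_\nu\cong K\otimes\bar S$. Moreover $\bar S$ is a summand of $U=R_\nu\otimes_K\Bbbk$.

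A central element of $\cS_\nu$ is determined by its values on the free modules $M\otimes_KS_\nu$, and therefore by a natural transformation $\id\to\id\otimes U$ on $\cC$. So $Z(\cS_\nu)$ embeds in $Z(\cC)\otimes U$.
\end{proof}

\section{2-Verma modules}

\subsection{The uniqueness theorem}

\begin{defn}\label{def:verma}
A \emph{2-Verma module} is a categorical or weak action $\cM=\bigoplus_\nu\cM_\nu$, with the following data on its \emph{highest weight category} $\cC=\cM_0$: a $K$-linear structure, and odd natural endomorphisms $\omega$ of $\F_i|_\cC$ for $i\in I_r$. Together with the KLR action, these must define an action of $S_\nu$ on $\bigoplus_{\bi\in\Seq(\nu)}\F_\bi|_\cC$ for all $\nu$. The floating dots are \emph{faithful on one strand} if the resulting map
\begin{equation}\label{eq:faithful}
M\otimes\Bbbk[x]\otimes\bV(\omega)\to\E_i\F_iM
\end{equation}
is a monomorphism for all $M\in\cC$ and $i\in I_r$.
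\end{defn}

An abelian 2-Verma module for $\slt$ in the sense of~\cite{NV2}, with $\E$ exact as the proofs there require, is an example. Another is $\cS(\cC)$, for which~\eqref{eq:faithful} is invertible.

For $X\in\cM_\nu$ put $\Psi X=\bigoplus_{\bi\in\Seq(\nu)}\E_\bi X$. An element of $\Psi X$ is a morphism $y\colon\bigoplus_\bi\F_\bi M\to X$ with $M\in\cC$, so $S_\nu$ acts on $\Psi X$ by precomposition. This defines an exact functor $\Psi\colon\cM\to\cS(\cC)$ which commutes with the $\E_i$.

It has a left adjoint $\Phi$. The object $\Phi Y$ is the quotient of $\bigoplus_\bi\F_\bi(Ye(\bi))$ obtained by identifying, for each of the finitely many generators of $S_\nu$, its action on $Y$ with its action on the functors. In particular
\[
\Phi\bigl(M\otimes_Ke(\bi)S_\nu\bigr)=\F_\bi M .
\]
Thus $\Phi$ extends the functor considered in~\cite[\S4]{NV2}. Finally, there are natural maps
\[
\gamma\colon\F_i\Psi X\to\Psi\F_iX,\qquad y\otimes b\mapsto\F_i(y)\circ b .
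\]
It is immediate from this formula that $\gamma$ is compatible with $x$, with $\tau$ and with the units of adjunction. It is therefore compatible with $\sigma$ and $\rho$.

\begin{thm}\label{thm:main}
Let $\cM$ be a 2-Verma module such that $Z(\cC)$ is bounded below. If the action is only weak, suppose also that the odd elements of $Z(\cC)$ are nilpotent. The following are equivalent:
\begin{enumerate}
\item[(i)] the floating dots are faithful on one strand;
\item[(ii)] the maps $\gamma$ are invertible for all $i\in I$ and $X\in\cM$;
\item[(iii)] the functor $\Phi\colon\cS(\cC)\to\cM$ is fully faithful.
\end{enumerate}
When they hold, $\Psi$ induces an equivalence $\cM/\ker\Psi\cong\cS(\cC)$ which commutes with the functors $\E_i$, $\F_i$ and with the KLR action.
\end{thm}

By Corollary~\ref{cor:center}, condition (iii) gives
\[
\HOM(\F_\bi M',\F_\bj M)\cong\HOM(M',M)\otimes_Ke(\bj)S_\nu e(\bi)
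\]
for all $M,M'\in\cC$ such that $\HOM(M',M)$ is bounded below.

\begin{cor}\label{cor:class}
Under the hypotheses of the theorem and condition (i), $\Psi$ is an equivalence if and only if every highest weight object of $\cM$ lies in $\cC$. Such a 2-Verma module is therefore determined by the $K$-linear category $\cC$. Every $K$-linear graded abelian category whose center is bounded below occurs.
\end{cor}

\begin{proof}
The functor $\Psi$ kills the highest weight objects of $\cM_\nu$ for $\nu\ne0$. Conversely, if $X\ne0$ and $\Psi X=0$, take a longest $\bi$ with $\E_\bi X\ne0$. This is a highest weight object outside $\cC$. Existence is Theorem~\ref{thm:standard}.
\end{proof}

The rest of this subsection and the next one contain the proof of Theorem~\ref{thm:main}. Let $(\ast_n)$ be the statement that $\gamma$ is invertible on $\cM_\nu$ for all $|\nu|<n$. Note that $(\ast_0)$ is trivial.

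\begin{lem}\label{lem:reduce}
Assume $(\ast_n)$ and let $|\nu|=n$. Then the unit $\id\to\Psi\Phi$ is invertible on $\cS_\nu$. If $\gamma$ is invertible on the objects $\Phi Y$ with $Y\in\cS_\nu$, then it is invertible on $\cM_\nu$.
\end{lem}

\begin{proof}
On $M\otimes_Ke(\bi)S_\nu$ the unit is a composite of $n$ maps $\gamma$, all invertible by $(\ast_n)$. Every module has a presentation by sums of these, and $\Psi\Phi$ is right exact. This proves the first claim.

It follows that $\Psi$ inverts the counit $\Phi\Psi X\to X$. By $(\ast_n)$, so does $\Psi\F_i\E_j\cong\F_i\E_j\Psi$. By the exact sequences in Definition~\ref{def:action}, so does $\E_j\Psi\F_i=\Psi\E_j\F_i$, for every $j$. Thus both $\F_i\Psi$ and $\Psi\F_i$ invert the counit, and the second claim follows by naturality.
\end{proof}

In the situation of the lemma, fix $i$ and put $\G_j=\Psi\E_j\F_i\Phi$. On $\cS_\nu$ we identify $\Psi\Phi$ with $\id$, and $\Psi\F_i\E_j\Phi$ with $\F_i\E_j$. Then $\gamma$ has components $\gamma_j\colon\E_j\F_i\to\G_j$. The composites $\gamma_j\sigma$ and $\gamma_i\rho$ are the images under $\Psi$ of the maps $\sigma$ and $\rho$ of $\cM$.

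\begin{proof}[Proof of Theorem~\ref{thm:main} for categorical actions]
By Lemma~\ref{lem:reduce}, (ii) implies (iii). The map~\eqref{eq:faithful} is the unit on the free module $M\otimes_KS_i$, so (iii) implies (i). An exact functor with a fully faithful left adjoint identifies its target with the quotient by its kernel~\cite[III.2]{Gabriel}, which gives the last assertion. These three arguments apply to weak actions too.

Assume (i) and $(\ast_n)$, and let $|\nu|=n$. We must show that each $\gamma_j$ is invertible on $\cS_\nu$. For $j\ne i$ this holds because $\sigma$ and $\gamma_j\sigma$ are invertible.

For $j=i$ we compare $\rho$ with $\gamma_i\rho$. We obtain a map $g$ between their kernels if $i\in I_f$, and between their cokernels if $i\in I_r$. In both cases $g$ is a natural endomorphism of $\id\otimes W_{i,\nu}$ on $\cS_\nu$, and $\gamma_i$ is invertible if $g$ is. By Corollary~\ref{cor:center} and Lemma~\ref{lem:count}, it suffices to prove that $g$ is a monomorphism on every $Y$.

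For $i\in I_f$ this is clear, since $g$ is the inclusion $\ker\rho\subset\ker\gamma_i\rho$. For $i\in I_r$ let $L\subset\F_iY$ be the kernel of $\gamma$. It is a submodule stable under $x$, and $L=Le_i$. By the snake lemma, the projection to $Y[\xi]\theta$ identifies $L$ with $\ker g$. If $n=0$, then $L=0$ by (i). If $n\ge1$, then $x_{n+1}=x$ on $L$ by Theorem~\ref{thm:standard}, and $L=0$ by Lemma~\ref{lem:key}.
\end{proof}

\subsection{Weak actions}

In this subsection $I_f=\emptyset$, so $K=\Bbbk$ and $S_\nu=R_\nu$. We write $Z=Z(\cC)$.

\begin{lem}\label{lem:transc}
Let $f_0,\dots,f_p\colon X'\to X$ be morphisms in a weak action. If $\sum_kx^k\F_i(f_k)=0$, then all the $f_k$ vanish.
\end{lem}

\begin{proof}
The functor $\F_i$ is faithful, because $\id$ is a quotient of $\E_i\F_i$. A polynomial $h$ in $x_1,\dots,x_{p+1}$ with coefficients in $\HOM(X',X)$ defines a morphism $\F_i^{p+1}X'\to\F_i^{p+1}X$. If this morphism is zero, so is the one defined by $s_k(h)$, since $s_k$ is conjugation by the involution $1-(x_k-x_{k+1})\tau_k$. So is then the one defined by $\partial_k(h)=\tau_kh-s_k(h)\tau_k$. As $\partial_p\cdots\partial_1\bigl(\sum_k x_1^kf_k\bigr)=f_p$, we get $f_p=0$, and we conclude by induction on $p$.
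\end{proof}

Let $p_i\in R_\nu$ be the sum of the dots on the strands labeled $i$. It is central. For a functor $\mathsf P$ from a full subcategory of $\cS_\nu$ to $\cS_\nu$, let $\Delta$ be the endomorphism $\mathsf P(p_i)-p_i$ of $\mathsf P$. It commutes with all natural transformations between such functors, and it vanishes on $\id\otimes V$. On $\E_i\F_i$ it equals $x_{n+1}-x$. On $\F_i\E_i$ it is
\[
\Delta(y\otimes b)=yx_n\otimes b-y\otimes x_nb .
\]
By Proposition~\ref{prop:ses}(1), this last map is a monic polynomial, up to sign, in the dot on $\F_i$. It is therefore a split monomorphism in $\cC$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for weak actions]
Assume (i) and $(\ast_n)$, and let $|\nu|=n$. From~\eqref{eq:weak} we get exact sequences of functors on $\cS_\nu$,
\[
0\to q^{-i\cdot j}\F_i\E_j\xrightarrow{\ \iota\ }\G_j\xrightarrow{\ \pi\ }\id\otimes V\to0 .
\]
If $n=0$, then $\gamma_i$ is an endomorphism of $\id\otimes V$, and it is invertible by (i) and Lemma~\ref{lem:count}. The other $\gamma_j$ are maps between zero functors. So let $n\ge1$.

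\smallskip
\emph{Step 1: reductions.} The functors $\E_j\F_i$ and $\G_j$ are exact. Hence the modules on which all $\gamma_j$ are invertible are closed under extensions. The ideal of $R_\nu$ generated by $\omega$ is nilpotent, since the relations preserve the number of floating dots and a basis element contains at most $n$ of them. So it suffices to consider the category $\cH$ of $H_\nu$-modules in $\cC$.

In the same way, given finitely many elements of $Z$ which are odd or of negative degree, it suffices to consider the modules that they kill. We will do this twice. We write $\cC'\subset\cC$ and $\cH'\subset\cH$ for the resulting full subcategories.

\smallskip
\emph{Step 2: comparison of $\sigma$ with $\iota$.} Let $\mathsf P$ be $\F_i\E_j$ or, when $i=j$, the identity. A natural transformation $\F_i\E_j\to\mathsf P$ on $\cH$ is determined by the image of $1\otimes1$ on the free modules $M\otimes H_\nu$. This image is an element of $Z\otimes\mathsf P(H_\nu)$ which commutes with $x_1,\dots,x_{n-1}$. We call its coordinates in $Z$ the \emph{coefficients} of the transformation.

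An element of $Z\otimes H_\nu$ or of $Z\otimes H_{\nu+i}$ which commutes with $x_1,\dots,x_{n-1}$ involves only permutations that fix $1,\dots,n-1$. Indeed, suppose that $f\tau_w$ is a term with $w$ of maximal length among the other permutations, and that $w(k)\ne k$ with $k<n$. Then the commutator with $x_k$ contains the nonzero term $(x_k-x_{w(k)})f\tau_w$. The part of $\F_i\E_j(H_\nu)$ without floating dots embeds in $H_{\nu+i}$ through $\sigma$, so we can apply this to it by Proposition~\ref{prop:ses}. We conclude that the image of $1\otimes 1$ has the following form. It is a polynomial in the dots and idempotents, multiplied by $1\otimes1$ if $\mathsf P=\F_i\E_j$, plus (in that case only) terms containing one floating dot.

Apply this to the components of $\pi\gamma_i\sigma$. Those along $\Bbbk[\xi]$ have negative degree and those along $W_{i,\nu}$ are odd. So the finitely many nonzero coefficients are of negative degree or odd, and we kill them. On $\cH'$ we now have $\gamma_j\sigma=\iota u$, for a natural endomorphism $u$ of $\F_i\E_j$ which is even of degree zero.

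The coefficients of $u$ come from $Z$. For $j\ne i$ this holds because $u$ is defined on all of $\cH$. For $j=i$ we have $\pi\gamma_i\sigma\Delta=\Delta\pi\gamma_i\sigma=0$ on $\cH$, so $\Delta u$ is the restriction of a transformation defined on $\cH$. Since $\Delta$ has a $\Bbbk$-linear left inverse on $\F_i\E_i(H_\nu)$, the claim follows.

The description above therefore applies to $u$, with $Z$ replaced by its image in $Z(\cC')$. Apart from the constant terms, its coefficients are of negative degree or odd, and we kill them too. We are left with
\[
u(y\otimes b)=u_\bj\,y\otimes b\qquad\text{for }y\in Ye(\bj j),\ \bj\in\Seq(\nu-j),
\]
where the $u_\bj\in Z$ are even of degree zero.

\smallskip
\emph{Step 3: $u$ is invertible on $\cH'$.} Otherwise some $u_\bj$ kills a nonzero object $N\in\cC'$. Take $Y=N\otimes H_\nu$. The idempotent $e(\bj j)$ gives a nonzero morphism $y\colon\F_j\F_\bj N\to\Phi Y$, and
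\[
\F_i(y)\circ\tau_n=\gamma_j\sigma(y\otimes1)=0 .
\]
Note that $\F_i(y)x_{n+1}=x\F_i(y)$. If $j=i$, we get $\F_i(y)=\F_i(y)(\tau_nx_n-x_{n+1}\tau_n)=0$. If $j\ne i$, we get $\F_i(y)Q_{ji}(x_n,x_{n+1})=0$. This is a relation as in Lemma~\ref{lem:transc}, whose leading coefficient is a unit multiple of $y$. In both cases that lemma gives $y=0$, a contradiction.

\smallskip
\emph{Step 4: conclusion.} On $\cH'$ the maps $\gamma_j$ with $j\ne i$ are now invertible, and $\gamma_i\sigma$ is a monomorphism with the same image as $\iota$. For $Y\in\cH$ the cokernel of $\sigma$ on $\E_i\F_iY$ is $Y[\xi]\oplus Y[\xi]\theta=Y\otimes V$. Here the extension splits naturally, according to the number of floating dots. Thus $\gamma_i$ induces an endomorphism $g$ of $\id\otimes V$ on $\cH'$. Its entries are given by elements of $Z\otimes H_\nu$, because $\pi\gamma_i$ is defined on $\cH$. This ring is bounded below and its odd elements are nilpotent. By Lemma~\ref{lem:count}, it remains to see that the kernel $L\subset\F_iY$ of $\gamma$ is zero for $Y\in\cH'$.

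We have $L=Le_i$, and $L$ meets the image of $\sigma$ trivially. Since $\Delta$ preserves $L$ and vanishes on $\coker\sigma$, it kills $L$. So $x_{n+1}=x$ on $L$, and Lemma~\ref{lem:key} applies. It shows that the projection $L\to Y[\xi]\theta$ vanishes, so $L$ lies in the source of $\rho$. As $\Delta$ is a monomorphism on $\F_i\E_iY$, we get $L\subset Y[\xi]$. Applying Lemma~\ref{lem:key} once more gives $L=0$.
\end{proof}

\subsection{Recovering the floating dots}

We say that the highest weight is \emph{generic} if there is a homomorphism $\Gamma\to\bZ$, the \emph{$\lambda$-degree}, which vanishes on the $q$-degree and takes the value $2$ on $\kappa_i$ for all $i\in I_r$.

\begin{thm}\label{thm:free}
Suppose that $\Bbbk$ is a field and that the highest weight is generic. Let $\cM$ be a categorical or weak action, where $\cM_0$ is the category of graded vector spaces (all of them, or those of cone bounded, locally finite dimension). Then $\cM$ admits the structure of a 2-Verma module, with $z_{i,k}=0$ and with floating dots that are faithful on one strand. Consequently $\cM\cong\cS(\cM_0)$ if every highest weight object lies in $\cM_0$.
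\end{thm}

\begin{proof}
All the functors $\F_\bi$ and $\E_i\F_i$ on $\cM_0$ commute with direct sums, so we can work on the object $\Bbbk$. Put $B_i=\END(\F_i\Bbbk)\cong\E_i\F_i\Bbbk$. For $i\in I_f$, condition (3) gives $B_i=\Bbbk[x]/(x^{N_i})$. For $i\in I_r$ we have $B_i=\Bbbk[x]\oplus B_i'$, where $B_i'\cong W_{i,0}$ has $\lambda$-degree $2$; for a weak action this uses Lemma~\ref{lem:transc}. In particular $B_i'B_i'=0$. Let $\omega$ span the lowest degree of $B_i'$.

Let $i,j\in I_r$. Apply the exact functor $\HOM(\F_j\Bbbk,-)\cong\E_j$ to the commutator sequence for $\E_i\F_i$ at $\F_j\Bbbk$. We get a surjection of $B_j$-bimodules
\[
\END(\F_i\F_j\Bbbk)\to B_j\otimes U,
\]
where $U=W_{i,j}$, or $U=\Bbbk[\xi]\oplus W_{i,j}$ for a weak action. In $\lambda$-degree $4$, its kernel is zero if $i\ne j$, and is $B_i'\tau_1B_i'\cong q^{-2d_i}B_i'\otimes B_i'$ if $i=j$. For a weak action, the first map of the sequence is a priori $a\otimes b\mapsto aTb$ for some $T$ of the same degree as $\tau_1$. But the sequence shows that $\END(\F_i^2\Bbbk)$ is one-dimensional in that degree, and $\tau_1\ne0$, so $T$ is proportional to $\tau_1$.

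For degree reasons, the image of $\tau_1\omega\tau_1$ in $B_j\otimes U$ lies in $1\otimes W_{i,j}+B_j'\otimes U$. It therefore anticommutes with $\omega\in B_j'$. So $\tau_1\omega\tau_1\omega+\omega\tau_1\omega\tau_1$ lies in the kernel above. When $i=j$, its degree is lower than that of $\omega\tau_1\omega$, which is the lowest one in $B_i'\tau_1B_i'$. Hence it vanishes in all cases, and~\eqref{eq:omega} holds.

Next we show that $x\omega=\omega x$. Take $i=j$ and put $\zeta=\omega\tau_1\omega$, so that $\zeta\ne0$ and $\tau_1\zeta=-\zeta\tau_1$. Write $x\omega=\alpha b$ and $\omega x=\beta b$, where $b$ spans the relevant degree of $B_i'$ and $\alpha,\beta\in\Bbbk$. Since $\omega$ commutes with $x_2$ and $\omega^2=0$, we have
\[
x_1\zeta=\alpha\,b\tau_1\omega,\quad \zeta x_2=\beta\,b\tau_1\omega,\quad
x_2\zeta=\alpha\,\omega\tau_1b,\quad \zeta x_1=\beta\,\omega\tau_1b .
\]
It follows that
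\[
\beta\zeta=\beta(x_1\tau_1-\tau_1x_2)\zeta=-\beta x_1\zeta\tau_1-\alpha\tau_1\zeta x_1=\alpha\zeta(\tau_1x_1-x_2\tau_1)=\alpha\zeta .
\]
Thus $\alpha=\beta$. The remaining relations of $S_\nu$ hold by naturality.

Finally, suppose that $x^p\omega=0$ with $p\ge1$ minimal. Then $x_1^p\zeta=0$ and $x_2^p\zeta=\zeta x_1^p=0$. Therefore
\[
0=\tau_1x_1^p\zeta=-x_2^p\zeta\tau_1+\partial_1(x_1^p)\zeta=\sum_{k+l=p-1}(x^k\omega)\tau_1(x^l\omega).
\]
This contradicts the injectivity of $B_i'\otimes B_i'\to B_i'\tau_1B_i'$. So~\eqref{eq:faithful} is a monomorphism, and Corollary~\ref{cor:class} applies since $Z(\cM_0)=\Bbbk$.
\end{proof}

\subsection{Jordan--H\"older series}

Let $\cM$ be a categorical or weak action, and let $\cC_\nu\subset\cM_\nu$ be the category of highest weight objects. Suppose that each nonzero $\cC_\nu$ carries the data of Definition~\ref{def:verma} for the degrees $\kappa_i-2\,i\cdot\nu$, and that it satisfies the hypotheses and condition (i) of Theorem~\ref{thm:main}. We form $\cS(\cC_\nu)$ using these degrees.

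\begin{cor}\label{cor:JH}
There is a filtration $\cM=\cM^0\supset\cM^1\supset\cdots$ by Serre subcategories stable under the $\E_i$ and $\F_i$. It is finite on each $\cM_\mu$, and
\[
\cM^l/\cM^{l+1}\cong\bigoplus_{|\nu|=l}\cS(\cC_\nu).
\]
\end{cor}

\begin{proof}
Let $\cM^l_\mu$ consist of the objects $X$ such that $\E_\bi X=0$ whenever $\bi$ has length greater than $|\mu|-l$. This is a Serre subcategory, it is zero for $|\mu|<l$, and $\cM^l$ is stable under the $\E_j$. Stability under $\F_i$ follows by induction on $|\mu|$, because $\E_j\F_iX$ is built from $\F_i\E_jX$ and sums of shifts of $X$ by extensions and quotients.

For $|\nu|=l$ we have $\cM^l_\nu=\cC_\nu$. After translating the weights by $\nu$, Theorem~\ref{thm:main} applies to $\cM^l$ and gives adjoint functors $\Phi_\nu,\Psi_\nu$. For $\nu'\ne\nu$ with $|\nu'|=l$, the functor $\Psi_{\nu'}$ kills $\cC_\nu$ and commutes with the $\F_i$, so $\Psi_{\nu'}\Phi_\nu=0$. Hence the exact functor $\bigoplus_\nu\Psi_\nu$ has a fully faithful left adjoint. Its kernel is $\cM^{l+1}$.
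\end{proof}

\subsection{The hypotheses are needed}\label{ssec:examples}

In the following examples $\g=\slt$, the parabolic subalgebra is the Borel, and $\Bbbk$ is a field.

\begin{exe}\label{ex:sum}
Let $\cM$ be a 2-Verma module with a nonzero projective highest weight object $M$, such as the one in~\cite{NV2}. Form $\cM\oplus\cM$, and let the floating dots act by zero on the second summand. The exact sequences and the boundedness of the center are inherited. The action on the functors $\F^n$ is faithful if it is so on $\cM$. However, $\omega$ acts by zero on $\F(0,M)$. So the functor of~\cite[Proposition~4.3]{NV2} attached to the projective object $(0,M)$ is not faithful.
\end{exe}

\begin{exe}
Let $\cC$ be the category of graded $\Bbbk[t^{\pm1}]$-modules, with $t$ even of degree $2$. Its center is not bounded below. On $\cS(\cC)$ replace $\omega$ by $t^{-1}x\omega$. The relations~\eqref{eq:omega} still hold, because $x_1\omega\tau_1x_1\omega=x_1x_2\,\omega\tau_1\omega$ and $x_1x_2$ commutes with $\tau_1$. The map~\eqref{eq:faithful} is now injective but not surjective. So (i) holds while (iii) fails.
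\end{exe}

\begin{exe}
Take a generic $\kappa$ of positive total degree. Work over $\Bbbk[t]$, with $t$ even of degree $2\kappa$, and replace the relation $\omega^2=0$ by $\omega^2=t$. The proofs of Propositions~\ref{prop:basis} and~\ref{prop:ses} go through with $\omega\mapsto\psi_1+\epsilon$, where $\epsilon$ is odd, commutes with $P\rtimes\fS_n$, anticommutes with the $\psi_k$, and satisfies $\epsilon^2=t$. The modules over these algebras form a categorical action whose highest weight category has center $\Bbbk[t]$. The ring $\END(\F\,\Bbbk[t])$ is a polynomial ring in $x$ and $\omega$, so it contains no nonzero element of square zero. This action admits no faithful floating dots, and Theorem~\ref{thm:free} does not extend to arbitrary highest weight categories.
\end{exe}

\begin{thebibliography}{99}

\bibitem{AEHL} A.~Appel, I.~Egilmez, M.~Hogancamp and A.~D.~Lauda, \emph{A DG-extension of symmetric functions arising from higher representation theory}, J. Comb. Algebra \textbf{2} (2018), 169--214.

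\bibitem{Cautis} S.~Cautis, \emph{Rigidity in higher representation theory}, arXiv:1409.0827.

\bibitem{CL} S.~Cautis and A.~D.~Lauda, \emph{Implicit structure in 2-representations of quantum groups}, Selecta Math. (N.S.) \textbf{21} (2015), 201--244.

\bibitem{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\slt$-categorification}, Ann. of Math. (2) \textbf{167} (2008), 245--298.

\bibitem{Gabriel} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.

\bibitem{KL1} M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem{KL2} M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2685--2700.

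\bibitem{LNV} A.~Lacabanne, G.~Naisse and P.~Vaz, \emph{Tensor product categorifications, Verma modules and the blob 2-category}, Quantum Topol. \textbf{12} (2021), 705--812.

\bibitem{NV1} G.~Naisse and P.~Vaz, \emph{An approach to categorification of Verma modules}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 1181--1241.

\bibitem{NV2} G.~Naisse and P.~Vaz, \emph{On 2-Verma modules for quantum $\slt$}, Selecta Math. (N.S.) \textbf{24} (2018), 3763--3821; arXiv:1704.08205.

\bibitem{NV3} G.~Naisse and P.~Vaz, \emph{2-Verma modules}, J. Reine Angew. Math. \textbf{782} (2022), 43--108; arXiv:1710.06293.

\bibitem{R} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\end{thebibliography}

\end{document}
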